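# Basic forms descend without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karshon and Watts proved that the diffeological forms on an orbit space $M/G$ are the basic forms on $M$, provided that the identity component of $G$ acts properly. We prove this for every smooth action of a second countable Lie group. It suffices that $G$ have fewer than continuum many components, and this bound is sharp. We also prove the theorem for Lie groupoids, for arbitrary singular foliations, for actions on a large class of singular spaces, and for Banach–Lie group actions. As a consequence, the symplectic quotient by any second countable Lie group carries a reduced 2-form.

## 1. Introduction

Manifolds are finite-dimensional, Hausdorff and second countable, with three exceptions. A Lie group may have any number of components. The arrow space of a Lie groupoid need not be Hausdorff or second countable. Banach manifolds are named as such. Write $\mathfrak c=2^{\aleph_0}$.

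We use diffeology as in [IZ, KW]. A form $\alpha$ on a diffeological space $X$ assigns an ordinary form $\alpha(p)$ on $U$ to each plot $p:U\to X$, compatibly with reparametrisation. A subset of $X$ is *D-open* if its preimage under every plot is open.

### Previous results

Let a Lie group $G$ act on a manifold $M$, with quotient map $\pi$. Pullback embeds $\Omega^*(M/G)$ in the complex $\Omega^*_{\rm bas}(M)$ of invariant horizontal forms. The question is whether it is onto. The best results known to me, on this question and its analogues, are the following.

- Karshon and Watts [KW, Theorem 1.1] proved surjectivity when $G$ is second countable and its identity component acts properly. They expected it to hold more generally [KW, Remark 1.2].
- Watts [W] proved it for proper Lie groupoids.
- Hector, Macías-Virgós and Sanmartín-Carbón [HMS] proved it for regular foliations.
- Miyamoto [M] proved it for singular foliations in which the leaves of each dimension assemble into a diffeological submanifold. He also showed that zero-dimensional leaves can be disregarded.
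- Lin [L] proved it in 2026 for locally free actions, if $G$ is second countable or a subduction condition holds. He also showed that it fails for the discrete group $\mathbb R$ acting on the line.
- Barbieri, Watts and Ziegler [BWZ] proved that a symplectic form descends to $\Phi^{-1}(0)/G$ if the action on the level set is proper, or strict, or locally free with $G$ connected. They call the general case "an important open problem in diffeology".

### New results

**Theorem 1.** *Let $G$ be a Lie group with fewer than $\mathfrak c$ components, for instance any second countable Lie group. For every smooth action of $G$ on a manifold $M$,*
$$\pi^*:\Omega^*(M/G)\longrightarrow\Omega^*_{\rm bas}(M)$$
*is an isomorphism of differential graded algebras and a diffeological diffeomorphism.*

There is no hypothesis on the action. By Lin's example, the bound on the number of components is optimal.

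To state the general result, let $G$ be either

- a diffeological group acting smoothly on a diffeological space $X$, or
- a Lie groupoid $G\rightrightarrows M$, with source $\mathsf s$ and target $\mathsf t$, acting smoothly on a diffeological space $X$ along a smooth map $\mu:X\to M$.

In the second case, $g\cdot x$ is defined when $\mathsf s(g)=\mu(x)$. The main example is $X=M$.

A *gauge* for a plot $p:U\to X$ is a smooth map $g:U\to G$ such that $(g\cdot p)(u)=g(u)\cdot p(u)$ is defined for all $u$. A *local gauge* is a gauge for the restriction of $p$ to an open set. A form $\alpha$ on $X$ is *basic* if
$$\alpha(g\cdot p)=\alpha(p)\quad\text{for every plot $p$ and every gauge $g$ for $p$.}\tag{B}$$
This agrees with the usual notions (Lemma 7).

Call $X$ *locally separated* if each point has a D-open neighbourhood $O$ whose points are separated by $C^\infty(O)$. Examples are arbitrary subsets of manifolds, spaces of smooth maps between manifolds, and manifolds modelled on Hausdorff locally convex spaces.

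**Theorem 2.** *In each of the following cases, $\pi^*:\Omega^*(X/G)\to\Omega^*_{\rm bas}(X)$ is an isomorphism of differential graded algebras and a diffeomorphism.*

*(a) $G$ is a second countable Lie group or Lie groupoid, and $X$ is locally separated.*

*(b) $G$ is a Lie groupoid whose arrow space is covered by fewer than $\mathfrak c$ charts, and $X$ is a manifold.*

*(c) $G$ is any diffeological group with fewer than $\mathfrak c$ smooth path components, and $X$ is a manifold.*

*(d) $G$ is a second countable Banach–Lie group acting smoothly on a Banach manifold $X$.*

Theorem 1 is a special case of both (b) and (c). Case (a) rests on a stronger statement that does not mention forms.

**Theorem 3.** *Assume case (a), or case (c) with countably many components. Let $p,q:U\to X$ be plots with $\pi\circ p=\pi\circ q$. Then, near every point of a dense open subset of $U$, we have $q=g\cdot p$ for a local gauge $g$.*

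The dense open subset cannot be replaced by $U$, even for $\mathbb Z/2$ acting on $\mathbb R$ [KW, Example 5.2].

The first two corollaries settle the problems left open in [M] and [BWZ].

**Corollary 4.** *For every singular foliation $\mathcal F$ of a manifold $M$, pullback is an isomorphism from $\Omega^*(M/\mathcal F)$ onto the complex of $\mathcal F$-basic forms.*

**Corollary 5.** *Let a second countable Lie group $G$ act on a symplectic manifold $(M,\omega)$, preserving $\omega$, with equivariant momentum map $\Phi$. Put $Z=\Phi^{-1}(0)$. There is a unique 2-form $\omega_{\rm red}$ on $Z/G$ with $\pi^*\omega_{\rm red}=\omega|_Z$, and it is closed.*

*Likewise, every invariant 1-form $\varpi$ on a $G$-manifold descends to $\Phi^{-1}(0)/G$, where $\langle\Phi,\xi\rangle=\varpi(\xi_M)$.*

For a proper Hamiltonian action, let $Z_{\rm reg}$ be the dense open subset of $Z$ on which the orbit type is locally constant. Let $J:Z_{\rm reg}/G\to Z/G$ be the inclusion. Karshon and Watts ask whether $J^*$ is injective [KW, Appendix B].

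**Corollary 6.** *If the Hamiltonian action in Corollary 5 is proper, then $J^*$ is injective. Its image consists of the forms whose pullback to $Z_{\rm reg}$ extends to a diffeological form on $Z$.*

We do not address their other question, whether these pullbacks always extend to $M$.

Baire category arguments appear in [KW] and [HMS], where they are applied to countably many components or holonomy maps. The new ingredient is Lemma 8. It produces countably many smooth candidates for a gauge, however the orbit dimension varies. No slice theorem is used for Theorems 1–3.

## 2. Preliminaries

We use two facts about an arbitrary diffeological quotient $\pi:X\to X/{\sim}$.

**(F1)** The map $\pi^*$ is an injective morphism of differential graded algebras and a diffeomorphism onto its image. See [KW, Lemma 3.1 and Proposition 3.4], whose proofs are written in this generality.

**(F2)** A form $\alpha$ is in the image of $\pi^*$ if and only if $\alpha(p)=\alpha(q)$ for all plots $p,q$ with $\pi\circ p=\pi\circ q$ [IZ, §6.38].

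Pullbacks satisfy (B), since $\pi\circ(g\cdot p)=\pi\circ p$. So Theorem 2 reduces to the following assertion:
$$\text{if $\alpha$ is basic and $p,q:U\to X$ are plots with $\pi\circ p=\pi\circ q$, then }\alpha(p)=\alpha(q).\tag{$*$}$$

For a Lie group action and $\xi\in\mathfrak g$, define $\iota_\xi\alpha$ as follows. Given a plot $p$, put $\hat p(t,u)=\exp(t\xi)\cdot p(u)$, and let $(\iota_\xi\alpha)(p)$ be the restriction of $\iota_{\partial_t}\alpha(\hat p)$ to $t=0$. This operation commutes with pullback by equivariant smooth maps. On a manifold it is contraction with the vector field generated by $\xi$.

**Lemma 7.** *For a Lie group acting on any $X$, (B) holds if and only if $\alpha$ is invariant and $\iota_\xi\alpha=0$ for all $\xi\in\mathfrak g$. For a Lie groupoid acting on its base, (B) holds if and only if $\mathsf s^*\alpha=\mathsf t^*\alpha$.*

*Proof.* Assume (B). Constant gauges give invariance. The gauge $\exp(t\xi)$ for the plot $(t,u)\mapsto p(u)$ gives $\iota_\xi\alpha=0$.

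Conversely, let $\beta$ be the pullback of $\alpha$ by the equivariant map $G\times U\to X$, $(g,u)\mapsto g\cdot p(u)$. Its contractions with the generators of left translation vanish, and these span the tangent spaces of $G$. Its restriction to each $\{g\}\times U$ is $\alpha(p)$. Hence $\beta=\mathrm{pr}_U^*\alpha(p)$. Pulling back by $u\mapsto(g(u),u)$ gives (B).

For a groupoid acting on its base, every plot $g$ of $G$ is a gauge for $p=\mathsf s\circ g$, and $g\cdot p=\mathsf t\circ g$. This gives the second statement. ∎

## 3. A selection lemma

Let $\phi:N\to X$ be a smooth map from a manifold, and let $v\in N$. Consider the covectors $d(f\circ\phi)_v$, where $f$ is a smooth real function on a D-open neighbourhood of $\phi(v)$. They form a subspace of $T_v^*N$, whose dimension we call the *rank* of $\phi$ at $v$. If $X$ is a manifold, this is the usual rank.

**Lemma 8.** *Let $X$ be locally separated. Let $U\subset\mathbb R^n$ and $E\subset U\times\mathbb R^m$ be open, and let $F:E\to X$ and $q:U\to X$ be smooth. Call $(u,v)\in E$ good if $F(u,v)=q(u)$ and the map $F_u=F(u,\cdot)$ has constant rank near $v$.*

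*There are countably many smooth maps $\tau_j:U_j\to\mathbb R^m$, with $U_j\subset U$ open and with graphs in $E$, with the following property. For every good $(u,v)$, some $j$ satisfies $u\in U_j$ and $F(u,\tau_j(u))=q(u)$.*

*Proof.* Let $S_r$ be the set of good points $(u,v)$ at which $F_u$ has rank $r$. Each $S_r$ is Lindelöf. So it suffices to find, for each $(u_0,v_0)\in S_r$, a neighbourhood $B$ and countably many maps that serve all points of $S_r\cap B$.

Choose a D-open set $O\ni q(u_0)$ whose points are separated by $C^\infty(O)$. After shrinking $O$, choose a smooth $f:O\to\mathbb R^r$ such that $f\circ F_{u_0}$ is a submersion at $v_0$. Choose a linear map $\lambda:\mathbb R^m\to\mathbb R^{m-r}$ that is injective on $\ker d(f\circ F_{u_0})_{v_0}$. By the inverse function theorem,
$$\Psi(u,v)=\bigl(u,\ f(F(u,v))-f(q(u)),\ \lambda v\bigr)$$
is defined on an open neighbourhood $B$ of $(u_0,v_0)$ and maps it diffeomorphically onto an open set $B'$. For $c\in\mathbb R^{m-r}$, define a smooth map $\tau_c$ on the open set $\{u:(u,0,c)\in B'\}$ by
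$$\Psi^{-1}(u,0,c)=(u,\tau_c(u)).$$
We claim that the maps $\tau_c$ with $c\in\mathbb Q^{m-r}$ suffice.

Let $(u,v)\in S_r\cap B$, so that $\Psi(u,v)=(u,0,\lambda v)$. Choose an open set $N\ni v$, with $\{u\}\times N\subset B$, on which $F_u$ has rank $r$. The $r$ components of $f\circ F_u$ have independent differentials on $N$, because $\Psi$ is a diffeomorphism. Hence, for every $h\in C^\infty(O)$, the covector $d(h\circ F_u)$ is a linear combination of these differentials at each point of $N$.

Take a ball $D$ about $\lambda v$ such that $\tau_c(u)$ is defined and lies in $N$ for all $c\in D$. The map $c\mapsto f(F_u(\tau_c(u)))$ is constant on $D$. Therefore $c\mapsto h(F_u(\tau_c(u)))$ has zero derivative on $D$. Its value at $c=\lambda v$ is $h(q(u))$. Since the functions $h$ separate the points of $O$, we get $F(u,\tau_c(u))=q(u)$ for all $c\in D$. The ball $D$ contains a rational point. ∎

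## 4. Covering by local gauges

**Proposition 9.** *Let $\kappa$ be an infinite cardinal. Assume one of the following.*

*(i) $G$ is a Lie groupoid whose arrow space is covered by at most $\kappa$ charts, and $X$ is locally separated.*

*(ii) $G$ is a diffeological group with at most $\kappa$ smooth path components, and $X$ is a manifold.*

*Let $p,q:U\to X$ be plots with $\pi\circ p=\pi\circ q$. Then there is a family of at most $\kappa$ local gauges $g_i:U_i\to G$ for $p$ such that the sets*
$$A_i=\{u\in U_i: g_i(u)\cdot p(u)=q(u)\}$$
*cover $U$.*

*Proof in case (i).* We first check that each orbit map
$$\phi_x:\mathsf s^{-1}(\mu(x))\to X,\qquad g\mapsto g\cdot x,$$
has constant rank. Given $g,g'$ in this fibre, choose a local bisection $b:O\to G$ through $g'g^{-1}$. Thus $b$ is a local section of $\mathsf s$ and $\mathsf t\circ b$ is an open embedding. It exists because $\ker d\mathsf s$ and $\ker d\mathsf t$ have a common complement.

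The map $L(h)=b(\mathsf t(h))h$ is a local diffeomorphism of the fibre taking $g$ to $g'$. The map $\ell(y)=b(\mu(y))\cdot y$ is smooth on the D-open set $\mu^{-1}(O)$, and $\phi_x\circ L=\ell\circ\phi_x$. Hence the rank of $\phi_x$ at $g'$ is at most its rank at $g$. By symmetry the two ranks are equal.

Now cover $G$ by at most $\kappa$ submersion charts $\psi:O\times V\to G$. Here $O\subset M$ and $V\subset\mathbb R^m$ are open, and $\mathsf s(\psi(y,v))=y$. For each chart put
$$E=(\mu\circ p)^{-1}(O)\times V,\qquad F(u,v)=\psi(\mu(p(u)),v)\cdot p(u).$$
Each $F_u$ has constant rank. For every $u\in U$, some arrow carries $p(u)$ to $q(u)$, so one of these maps $F$ has a good point $(u,v)$. Apply Lemma 8 to each $F$, and take the local gauges $u\mapsto\psi(\mu(p(u)),\tau_j(u))$.

*Proof in case (ii).* For a plot $P$ of $G$ and $x\in X$, write $P^x(v)=P(v)\cdot x$. Let $r(x)$ be the largest rank attained by any $P^x$ at any point. Right translation of plots shows that $r$ is constant on orbits.

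Say that a plot $P:\mathbb R^{r(x)}\to G$ is *adapted* to $x$ if $P(0)=1$ and $P^x$ is an immersion at $0$. To obtain one, take a plot attaining the rank $r(x)$, restrict it to a suitable disc, reparametrise, and translate on the left.

A plot adapted to $x$ is adapted to every nearby $x'$ with $r(x')=r(x)$. The level sets of $r$ are Lindelöf. So some countable family $\mathcal P_0$ contains an adapted plot for every point of $X$. Let $\mathcal P$ be the countable family of plots
$$(v_1,\dots,v_l)\mapsto P_1(v_1)^{\pm1}\cdots P_l(v_l)^{\pm1},\qquad P_i\in\mathcal P_0.$$
The union of their images is a subgroup $H$ of $G$.

*Claim.* For every smooth path $c:\mathbb R\to G$ and every $x\in X$, the $H$-orbit of $c(t)\cdot x$ is independent of $t$.

Fix $t_0$, put $y=c(t_0)\cdot x$, and let $P\in\mathcal P_0$ be adapted to $y$. The map $R(v,t)=P(v)c(t)\cdot x$ has rank at most $r(x)=r(y)$ everywhere. Near $(0,t_0)$, its partial derivative $\partial_vR$ is injective, of rank $r(y)$. So near $(0,t_0)$ there is a unique smooth $w(v,t)\in\mathbb R^{r(y)}$ with
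$$\partial_tR+\partial_vR\,w=0.$$
Solve $\dot v=w(v,t)$ with $v(t_0)=0$. Then $R(v(t),t)=y$ for $t$ near $t_0$, that is,
$$c(t)\cdot x=P(v(t))^{-1}\cdot y\in H\cdot y.$$
Thus the $H$-orbit is locally constant in $t$, which proves the claim.

Let $\Gamma\subset G$ contain one element of each component, and fix $u\in U$. By the claim, $q(u)=Q'(v')\gamma\cdot p(u)$ for some $\gamma\in\Gamma$, $Q'\in\mathcal P$ and $v'$. Let $P\in\mathcal P_0$ be adapted to $q(u)$, and define $Q\in\mathcal P$ by $Q(v_1,v_2)=P(v_1)Q'(v_2)$.

The map $v\mapsto Q(v)\gamma\cdot p(u)$ sends $(0,v')$ to $q(u)$. Its rank there is at least $r(q(u))=r(p(u))$. This is the largest possible rank, so the rank is constant nearby. Hence $(u,(0,v'))$ is good for
$$F(u,v)=Q(v)\gamma\cdot p(u).$$
There are at most $\kappa$ pairs $(Q,\gamma)$. Apply Lemma 8 to each, and take the local gauges $u\mapsto Q(\tau_j(u))\gamma$. ∎

## 5. Proofs of Theorem 3 and Theorem 2(a)–(c)

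*Proof of Theorem 3.* Apply Proposition 9 with $\kappa=\aleph_0$, viewing a Lie group as a groupoid over a point. We show that every nonempty open $U'\subset U$ meets the interior of some $A_i$.

Shrink $U'$ so that $q(U')$ lies in a D-open set $O$ whose points are separated by $C^\infty(O)$. Put
$$U_i'=U'\cap(g_i\cdot p)^{-1}(O).$$
Then $A_i\cap U'$ is the common zero set, in the open set $U_i'$, of the functions $h\circ(g_i\cdot p)-h\circ q$ with $h\in C^\infty(O)$. So it is locally closed. A locally closed set with empty interior is nowhere dense. The countably many sets $A_i\cap U'$ cover $U'$, so by Baire's theorem one of them has nonempty interior. ∎

*Proof of Theorem 2(a).* By Theorem 3 and (B), the smooth forms $\alpha(p)$ and $\alpha(q)$ agree on a dense set. This proves $(*)$. ∎

For uncountable $\kappa$ we need a substitute for Baire's theorem. By a *hypersurface* in $\mathbb R^n$ we mean a set
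$$\Sigma(h)=\{x:h(x)=0,\ dh_x\ne0\},$$
where $h$ is a smooth real function on an open subset of $\mathbb R^n$. Hart and Kunen [HK] give a perfect planar set that meets no $C^2$ arc in an uncountable set. The next lemma is a version of this idea for hypersurfaces.

**Lemma 10.** *A nonempty open subset of $\mathbb R^n$ cannot be covered by fewer than $\mathfrak c$ hypersurfaces.*

*Proof.* The case $n=0$ is trivial. For $n\ge1$ it suffices to construct a bounded set $K$ of cardinality $\mathfrak c$ that meets every hypersurface in a countable set. Indeed, every nonempty open set contains an affine copy of $K$.

Use the supremum norm. For $j\ge1$ put
$$a_j=4^{-2^j},\qquad w_j=a_j\,(1,j^{-1},\dots,j^{-(n-1)}).$$
Let $K=\{\sum_j\epsilon_jw_j:\epsilon_j\in\{0,1\}\}$. If the digit sequences of $x,x'\in K$ first differ at index $j$, then
$$x'-x=\pm w_j+e,\qquad |e|\le\sum_{l>j}a_l\le2a_j^2.$$
In particular $a_j/2\le|x'-x|\le2a_j$. So $K$ has cardinality $\mathfrak c$, and $j\to\infty$ as $x'\to x$.

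Let $x\in K\cap\Sigma(h)$. Then $dh_x(w_j)=a_jT(1/j)$ for a nonzero polynomial $T$ of degree less than $n$. By Taylor's theorem there are constants $c,C>0$ such that, for all large $j$,
$$|h(x')|\ge c\,a_j\,j^{-(n-1)}-Ca_j^2>0.$$
Thus $x$ is isolated in $K\cap\Sigma(h)$. This set is therefore discrete, hence countable. ∎

*Proof of Theorem 2(b) and (c).* Apply Proposition 9 with an infinite $\kappa<\mathfrak c$. Suppose that $(*)$ fails. Then $\alpha(p)$ and $\alpha(q)$ differ at every point of a nonempty open set $U'$. We may assume that $q(U')$ lies in a chart $O$ of $X$, with coordinates $x^1,\dots,x^d$. On $U'\cap(g_i\cdot p)^{-1}(O)$ put
$$h_{il}=x^l\circ(g_i\cdot p)-x^l\circ q.$$

Let $u\in A_i\cap U'$. The maps $g_i\cdot p$ and $q$ agree at $u$. Their pullbacks of $\alpha$ differ at $u$, because $\alpha(g_i\cdot p)=\alpha(p)$. So their differentials differ at $u$, and $u\in\Sigma(h_{il})$ for some $l$.

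Thus at most $\kappa$ hypersurfaces cover $U'$, contradicting Lemma 10. ∎

With Lemma 7, this also proves Theorem 1.

**Remark.** Lin's subduction criterion also holds without local freeness. Let any Lie group $G$ act on $M$, let $G_0$ be its identity component, and put $Y=M/G_0$ and $K=G/G_0$. Theorem 1 for $G_0$ identifies $\Omega^*_{\rm bas}(M)$ with $\Omega^*(Y)^K$. Lin's condition is that $Y\times K\to Y\times_{Y/K}Y$ be a subduction. It implies that two plots of $Y$ with the same projection differ locally by a constant element of $K$. So $K$-invariant forms descend to $Y/K=M/G$, by (F2).

## 6. Proof of Theorem 2(d)

This section is independent of Sections 3–5. It therefore gives a second proof of Theorem 1 for second countable groups. The idea of approximating a difference of velocities by vectors tangent to nearby orbits comes from [KW, Lemmas 5.7 and 5.8], where it is used at the origin of an orthogonal representation.

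**Lemma 11.** *Let $\alpha$ be a diffeological $k$-form on an open subset $O$ of a Banach space $\mathbb E$. There is a continuous function $\alpha_x(v_1,\dots,v_k)$ on $O\times\mathbb E^k$, alternating and multilinear in the $v_i$, such that every plot $p$ satisfies*
$$\alpha(p)_u(e_1,\dots,e_k)=\alpha_{p(u)}(dp_ue_1,\dots,dp_ue_k).$$

*Proof.* Define $\alpha_x(v_1,\dots,v_k)$ as the coefficient at $t=0$ of the form that $\alpha$ assigns to the plot $t\mapsto x+\sum t_iv_i$.

To check the formula, take $u=0$. Write $p(u)=x+Au+\sum u_iu_jr_{ij}(u)$ near $0$, with $r_{ij}$ smooth. Consider the plot
$$P(a,b,c)=x+Aa+\sum b_{ij}r_{ij}(c),$$
defined near the origin. Its composites with $u\mapsto(u,(u_iu_j),u)$ and $u\mapsto(u,0,u)$ are $p$ and $u\mapsto x+Au$. These two inner maps have the same 1-jet at $0$. So $\alpha(p)_0=\alpha(u\mapsto x+Au)_0$. Precomposing with $t\mapsto\sum t_ie_i$ gives the formula.

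Applied to affine plots, the formula shows that $\alpha_x$ is alternating and multilinear. Applied to $(\tau,t)\mapsto x(\tau)+\sum t_iv_i(\tau)$, it shows that our function is smooth along smooth curves in $O\times\mathbb E^k$. The topology of a Banach space is the final topology for its smooth curves [KM, Theorem 4.11]. So the function is continuous. ∎

We now prove $(*)$ in case (d). For functions it is just invariance, so assume that $\alpha$ has positive degree.

**Step 1: a generic point.** For each $u\in U$ choose $g(u)\in G$ with $q(u)=g(u)\cdot p(u)$. No regularity is assumed. Let $(N_i)$ be a countable base of $G$, and let $C_i$ be the closure of $g^{-1}(N_i)$ in $U$. The boundaries $\partial C_i$ are nowhere dense. By Baire's theorem and continuity, it suffices to prove $\alpha(p)=\alpha(q)$ at each point $u_0\notin\bigcup_i\partial C_i$.

Such a point has the following property:
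$$\text{for every neighbourhood $N$ of $g(u_0)$, the closure of $g^{-1}(N)$ is a neighbourhood of $u_0$.}$$
Replace $p$ by $g(u_0)\cdot p$ and $g$ by $g\,g(u_0)^{-1}$. This preserves the property and does not change $\alpha(p)$. We may thus assume $g(u_0)=1$ and $p(u_0)=q(u_0)=x$.

Fix $e\in T_{u_0}U$. By the displayed property there are positive numbers $t_j\to0$ and points
$$u_j=u_0+t_je+o(t_j)\quad\text{with}\quad g(u_j)\to1.$$
For large $j$, write $g(u_j)=\exp\xi_j$ with $\xi_j\to0$. Work in a chart $O\subset\mathbb E$ about $x$, and put $\Delta_j=q(u_j)-p(u_j)$. Then
$$\Delta_j/t_j\longrightarrow w:=dq_{u_0}e-dp_{u_0}e.$$

**Step 2: approximation by orbit directions.** Define a smooth map $\rho:\mathfrak g\times O\to\mathbb E$ by $\rho(\xi,y)=\frac d{dt}\big|_{0}\exp(t\xi)\cdot y$. The curves
$$c_j(t)=\exp(t\xi_j)\cdot p(u_j),\qquad 0\le t\le1,$$
converge uniformly to $x$. They satisfy $\dot c_j=\rho(\xi_j,c_j)$ and $c_j(1)-c_j(0)=\Delta_j$. Since $\rho(0,\cdot)=0$, we have
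$$\delta_j:=\sup_t\|\partial_y\rho(\xi_j,c_j(t))\|\longrightarrow0.$$

Put $m_j=\max_t\|\dot c_j(t)\|$. Then $\|\ddot c_j\|\le\delta_jm_j$. As $\Delta_j=\int_0^1\dot c_j$, it follows that
$$\|\dot c_j(t)-\Delta_j\|\le\delta_jm_j\qquad(0\le t\le1).$$
Hence $(1-\delta_j)m_j\le\|\Delta_j\|=O(t_j)$. Taking $t=0$ gives
$$\rho(\xi_j,p(u_j))/t_j\longrightarrow w.$$

**Step 3: conclusion.** Apply (B) to the plot $(t,s)\mapsto y+\sum_{i\ge2}s_iv_i$ and the gauge $\exp(t\xi)$. By Lemma 11,
$$\alpha_y(\rho(\xi,y),v_2,\dots,v_k)=0.$$
By Step 2 and continuity, $\alpha_x(w,v_2,\dots,v_k)=0$ for all $v_2,\dots,v_k$. Since $e$ was arbitrary, $dq_{u_0}-dp_{u_0}$ takes values in the kernel of $\alpha_x$. Replacing the arguments one at a time gives $\alpha(p)_{u_0}=\alpha(q)_{u_0}$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 4.* We use the definitions of [M]. A singular foliation is a partition into connected weakly embedded submanifolds, such that every vector tangent to a leaf extends to a local vector field tangent to all leaves. A form is $\mathcal F$-basic if $\iota_Y\alpha=0$ and $\mathcal L_Y\alpha=0$ for all such fields $Y$. Using cut-off functions, we may restrict to the set $\mathcal V$ of compactly supported ones.

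Let $G$ be the group generated by the flows $\phi_Y^t$ with $Y\in\mathcal V$. An integral curve of $Y$ lies in any given leaf for an open set of times, so it stays in one leaf. Composing the flows of fields that give a basis of the tangent space of a leaf shows that the $G$-orbits are open in the leaves. The leaves are connected, so they are the $G$-orbits.

Give $G$ the diffeology whose plots are locally of the form
$$u\mapsto\phi_{Y_1}^{a_1(u)}\circ\cdots\circ\phi_{Y_l}^{a_l(u)},\qquad Y_i\in\mathcal V,\quad a_i\text{ smooth}.$$
Then $G$ is a connected diffeological group acting smoothly on $M$. By induction on $l$, condition (B) holds for $G$ if and only if it holds for each $\mathbb R$-action $\phi_Y$. By Lemma 7, this means that $\alpha$ is $\mathcal F$-basic. Apply Theorem 2(c). ∎

*Proof of Corollary 5.* The invariant subset $Z\subset M$ is locally separated. The form $\omega|_Z$ is invariant, and
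$$\iota_\xi(\omega|_Z)=\pm\, d\bigl(\langle\Phi,\xi\rangle|_Z\bigr)=0.$$
So it descends, by Lemma 7 and Theorem 2(a). Uniqueness and closedness follow from (F1). The same argument applies to $\varpi$, since $\iota_\xi(\varpi|_Z)=\langle\Phi,\xi\rangle|_Z=0$. ∎

*Proof of Corollary 6.* We first show that a form $\beta\in\Omega^*(Z)$ that vanishes on $Z_{\rm reg}$ is zero.

We use the local normal form for proper Hamiltonian actions [SL, BL]. Let $z\in Z$ have stabiliser $H$, which is compact. An equivariant diffeomorphism of ambient manifolds identifies an invariant neighbourhood of $z$ in $Z$ with
$$G\times_H(B\times C),\qquad z=[1,0,0].$$
Here $B$ is a ball on which $H$ acts trivially. The set $C$ is the intersection of an invariant open ball about $0$ with the zero set of the quadratic momentum map of a symplectic $H$-representation $W$, and $W^H=0$.

The stabiliser of $[g,v,w]$ is $gH_wg^{-1}$. So whether this point lies in $Z_{\rm reg}$ depends only on $w$, and is unchanged when $w$ is multiplied by $t$ with $0<|t|<1$. Since $Z_{\rm reg}$ is dense, there is $w\in C$ such that the smooth map
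$$G\times B\times(-1,1)\to Z,\qquad(g,v,t)\mapsto[g,v,tw],$$
takes values in $Z_{\rm reg}$ for $t\ne0$. The pullback of $\beta$ vanishes for $t\neq0$, hence everywhere. Restricting to $t=0$ shows that $\beta$ vanishes on the submanifold $S_z=\{[g,v,0]\}\cong G/H\times B$.

Now let $p:U\to Z$ be a plot and $U'\subset U$ a nonempty open set. Choose $u\in U'$ such that the stabiliser $H$ of $z=p(u)$ has least dimension and, subject to that, fewest components. For $u'$ near $u$, write $p(u')=[g,v,w]$ in the model at $z$. Minimality forces $H_w=H$, so $w=0$. Thus $p$ maps a neighbourhood of $u$ into $S_z$, and $\beta(p)$ vanishes there. So $\beta(p)$ vanishes on a dense subset of $U$, and $\beta=0$.

If $J^*\eta=0$, this applies to $\beta=\pi^*\eta$, so $\eta=0$ by (F1).

The pullback of $J^*\eta$ to $Z_{\rm reg}$ always extends to $Z$, as $\pi^*\eta$. Conversely, suppose that $\alpha\in\Omega^*(Z)$ extends the pullback of $\sigma\in\Omega^*(Z_{\rm reg}/G)$. The forms $g^*\alpha-\alpha$ and $\iota_\xi\alpha$ vanish on $Z_{\rm reg}$, hence on $Z$. By Lemma 7 and Theorem 2(a), $\alpha=\pi^*\eta$ for some $\eta$. Then $J^*\eta=\sigma$ by (F1). ∎

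## 8. Sharpness

**The bound on components.** This example is from [L]. The group $\mathbb R$ with the discrete topology has $\mathfrak c$ components and acts transitively on the line by translations. The form $dx$ is basic. It does not descend, because the quotient is a point.

**Local separation cannot be dropped from (a), even for a free circle action.** Fix a continuous nowhere differentiable function $f:\mathbb R\to\mathbb R$. Give $X=\mathbb R\times\mathbb R/\mathbb Z$ the diffeology whose plots are locally of one of the two types
$$(a,b)\qquad\text{or}\qquad(a,\ b+f\circ a),$$
with $a$ and $b$ smooth. The D-open sets are the usual open sets. The circle acts smoothly and freely on the second factor.

Let $\alpha$ be $da$ on plots of the first type and $0$ on plots of the second type. If a plot is of both types on an open set, then $f\circ a$ is smooth there. This forces $da=0$, since otherwise $a$ would have a local section and $f$ would be smooth on an interval. So $\alpha$ is a well-defined 1-form.

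Gauges preserve both the type and the function $a$, so $\alpha$ is basic. But the plots $u\mapsto(u,0)$ and $u\mapsto(u,f(u))$ have the same projection, and $\alpha$ assigns them $du$ and $0$. Hence $\alpha$ does not descend.

**The spaces of (a) cannot be combined with the groups of (c).** Let $X$ be the real vector space with basis $(\delta_x)_{x\in\mathbb R}$. Its plots are locally finite sums $\sum_{i=1}^l a_i(u)\delta_{x_i(u)}$, with $a_i$ and $x_i$ smooth. The linear functions $\delta_x\mapsto h(x)$, for $h\in C^\infty(\mathbb R)$, are smooth and separate points.

Let $G$ be the same additive group, with only those plots that can be written locally with constant $x_i$. It is connected, and it acts smoothly and transitively on $X$ by translation. Define
$$\alpha\Bigl(\sum a_i\delta_{x_i}\Bigr)=\sum a_i\,dx_i.$$

To see that $\alpha$ is well defined, suppose that $\sum a_i\delta_{x_i}\equiv0$. Away from the nowhere dense boundaries of the sets $\{x_i=x_j\}$, the pattern of coincidences among the $x_i$ is locally constant. There the $a_i$ sum to zero over each class of coinciding $x_i$. So $\sum a_i\,dx_i$ vanishes on a dense set, hence everywhere.

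The form $\alpha$ is basic, and $\alpha(u\mapsto\delta_u)=du\neq0$. Since $X/G$ is a point, $\alpha$ does not descend.

## References

[BL] L. Bates and E. Lerman, *Proper group actions and symplectic stratified spaces*, Pacific J. Math. 181 (1997), 201–229.

[BWZ] G. Barbieri, J. Watts and F. Ziegler, *Remarks on diffeological Frobenius reciprocity*, arXiv:2403.03927.

[HK] J. E. Hart and K. Kunen, *Arcs in the plane*, arXiv:0906.2753.

[HMS] G. Hector, E. Macías-Virgós and E. Sanmartín-Carbón, *De Rham cohomology of diffeological spaces and foliations*, Indag. Math. 21 (2011), 212–220; arXiv:0903.2871.

[IZ] P. Iglesias-Zemmour, *Diffeology*, Math. Surveys Monogr. 185, Amer. Math. Soc., 2013.

[KM] A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis*, Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

[KW] Y. Karshon and J. Watts, *Basic forms and orbit spaces: a diffeological approach*, SIGMA 12 (2016), 026; arXiv:1408.1555.

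[L] Y. Lin, *Descent of basic forms to quotients by locally free Lie group actions*, arXiv:2605.01891.

[M] D. Miyamoto, *The basic de Rham complex of a singular foliation*, arXiv:2102.10091.

[SL] R. Sjamaar and E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. 134 (1991), 375–422.

[W] J. Watts, *The orbit space and basic forms of a proper Lie groupoid*, arXiv:1309.3001.
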